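\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title[Eigenfunctions of the Calogero model]{A short proof of the
Halln\"as--Langmann formula for the eigenfunctions of the Calogero
model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Halln\"as and Langmann expressed the eigenfunctions of the $N$-body
Calogero model as explicit finite series in certain symmetric
polynomials. We give a short, self-contained proof of their formula
for every particle number and coupling. The underlying kernel identity
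follows by the chain rule from the fact that the Cauchy determinant
solves the free wave equation, and the series is an exponential. No
three-body terms have to be cancelled and no recursion has to be
solved. The argument also covers the $B_N$ model.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The subject of this paper is the quantum {\em Calogero model}. For $N$
particles and coupling $\lambda>0$ we write its Hamiltonian as
\begin{equation}\label{H}
  H=H_0+\sum_{j=1}^N x_j^2,\qquad
  H_0=-\sum_{j=1}^N\partial_{x_j}^2+2\lambda(\lambda-1)V(\bx),
\end{equation}
where $V(\bx)=\sum_{j<k}(x_j-x_k)^{-2}$. Put
\begin{equation*}
  W(\bx)=\prod_{j<k}(x_k-x_j),\qquad
  \psi_0(\bx)=W(\bx)^\lambda\prod_{j=1}^N\ee^{-x_j^2/2}.
\end{equation*}
A symmetric polynomial $P$ is called a {\em reduced polynomial
eigenfunction} with eigenvalue $E$ if $H\psi_0P=E\psi_0P$. By symmetry
it is enough to check this equation for $x_1<\cdots<x_N$. The
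eigenvalues go back to Calogero \cite{Cal} and Sutherland \cite{Su}:
\begin{equation}\label{En}
  E_\bn=2|\bn|+N+\lambda N(N-1),\qquad |\bn|=n_1+\cdots+n_N.
\end{equation}

Halln\"as and Langmann \cite{HL1} found a closed formula for
corresponding eigenfunctions. Its building blocks are, for
$\bm\in\mathbb{Z}^N$,
\begin{equation}\label{fn}
  f_\bm(\bx)=\prod_{j=1}^N\Bigl(\oint\frac{dy_j}{2\pi\ii y_j}\,
  y_j^{m_j}\Bigr)G(\bx,\by),\qquad
  G=\frac{\prod_{j<k}(1-y_j/y_k)^\lambda}
  {\prod_{j,k=1}^N(1-x_j/y_k)^\lambda},
\end{equation}
with principal branches and with integration over circles such that
$\max_j|x_j|<|y_1|<\cdots<|y_N|$. Let $\be_j$ be the standard basis of
$\mathbb{Z}^N$. For $j\leq k$ and $\nu\geq0$ put
\begin{gather}
  \tilde m_j=m_j+\lambda(N+1-j),\qquad
  \bE_{jk}^\nu=(1-\nu)\be_j+(1+\nu)\be_k,\label{Ejk}\\
  g_{jk}(\nu;\bm)=2\lambda(\lambda-1)\nu(1-\delta_{jk})
  -\tilde m_j(\tilde m_j+1)\delta_{\nu0}\delta_{jk},\label{gjk}
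\end{gather}
and write $\delta_\bn(\bm)$ for the Kronecker delta.

\begin{theorem}[Halln\"as and Langmann]\label{mainthm}
Let $\bn\in\mathbb{Z}^N$ and $P_\bn=\sum_\bm\alpha_\bn(\bm)f_\bm$,
where
\begin{equation}\label{alpha}
\begin{split}
  \alpha_\bn(\bm)&=\delta_\bn(\bm)+\sum_{s=1}^\infty\frac1{4^ss!}
  \sum_{j_1\leq k_1}\cdots\sum_{j_s\leq k_s}\;
  \sum_{\nu_1,\ldots,\nu_s=0}^\infty\\
  &\quad\times\delta_\bn\Bigl(\bm+\sum_{r=1}^s\bE_{j_rk_r}^{\nu_r}\Bigr)
  \prod_{r=1}^s g_{j_rk_r}\Bigl(\nu_r;
  \bn-\sum_{\ell=1}^r\bE_{j_\ell k_\ell}^{\nu_\ell}\Bigr).
\end{split}
\end{equation}
All these sums have finitely many non-zero terms, $P_\bn$ is a
symmetric polynomial, and $H\psi_0P_\bn=E_\bn\psi_0P_\bn$.
\end{theorem}

\noindent (Section~\ref{sec3} contains the proof.)

\medskip

This is Theorem~1.1 of \cite{HL1}. In the arXiv text of that paper the
summand of the sum over $\ell$ is misprinted with $r$ in place of
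$\ell$; we use the intended form, which is the one printed in
\cite{Hal}. Since $\bn$ is unrestricted, the theorem includes cases in
which $P_\bn=0$; see Remark~\ref{remzero}.

Our proof has two ingredients. The first is that the kernel used in
\cite{HL1} is, apart from Gaussians, the $\lambda$-th power of the
Cauchy determinant. At $\lambda=1$ the kernel identity holds for each
term of the determinant separately, and the chain rule carries it to
all $\lambda$. The second is that the series in the theorem is an
exponential,
\begin{equation}\label{exp}
  W^\lambda P_\bn=\ee^{H_0/4}\bigl(W^\lambda f_\bn\bigr),
\end{equation}
so that the eigenvalue equation is a matter of counting degrees.

Several of these ideas have a history. Constructing eigenfunctions
from a kernel identity is Langmann's method \cite{Lang}, and the
identity of Lemma~\ref{kernelLemma} is equivalent to Lemma~3.1 of
\cite{HL1}. Reading off Laurent coefficients, as in
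Section~\ref{sec32}, follows Halln\"as \cite{Hal}; see also
\cite{HL2}. That an exponential as in \eqref{exp} turns homogeneous
symmetric polynomials into eigenfunctions is known from work of
Lassalle, Baker and Forrester, Sogo, and Gurappa and Panigrahi; see
\cite{Las,BF,Sogo,GP} and the summary in \cite{GKMM}. For difference
operators, the Cauchy determinant is an established source of kernel
identities \cite{KN,KNS}, though by a different mechanism. Our
argument in Section~\ref{sec31} is modelled on the folklore
computation of the Laplacian of $W^\lambda$ from the harmonicity of
$W$. What we contribute is this derivation of the kernel identity,
which we have not found in the literature, and the resulting proof of
the theorem. The proof uses no result from the papers just cited.

Section~\ref{sec2} recalls the earlier proofs for comparison.
Theorem~\ref{mainthm} is proved in Section~\ref{sec3} and its $B_N$
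analog in Section~\ref{sec4}. Section~\ref{sec5} collects three
remarks, and the appendix gives the classical proof of Cauchy's
formula.

\section{The earlier solution algorithm}\label{sec2}
The construction of \cite{HL1} was streamlined in \cite{Hal} and
generalized in \cite{HL2}. The shortest proof of
Theorem~\ref{mainthm} known to us is the one in
\cite[Section~2]{Hal}. It has three steps.

\begin{enumerate}
\item A Hamiltonian for particles with different masses, of the type
considered by Sen \cite{Sen}, is factorized. The one-, two- and
three-body remainders are collected, the last are cancelled by a
partial fraction identity, and the groundstate energy is computed.
Special choices of the masses give the groundstate equation for $H$
and a kernel identity with an additive constant.
\item The kernel is expanded to find the action of $H$ on
$\psi_0f_\bn$.
\item A triangular ansatz gives a recursion for the coefficients. This
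is inverted by a geometric series, whose terms are then reindexed to
give \eqref{alpha}.
\end{enumerate}

We replace step (1) by Lemma~\ref{kernelLemma}. It needs no auxiliary
model, no factorization, no three-body identity and no constants, and
the groundstate equation is not needed as an input. We keep step (2),
but apply it to $H_0$, so that there is no diagonal term. Step (3) is
replaced by a telescoping sum.

\section{Proof of the theorem}\label{sec3}
We work in the real domain where $x_1<\cdots<x_N$ and
$\max_j|x_j|<y_1<\cdots<y_N$, so that all powers are powers of
positive numbers.

\subsection{The kernel identity}\label{sec31}
Cauchy's formula (see Appendix~\ref{appA}) states that
\begin{equation}\label{Cauchy}
  C(\bx,\by):=\frac{W(\bx)W(\by)}{\prod_{j,k=1}^N(y_k-x_j)}
  =(-1)^{N(N-1)/2}\det\Bigl(\frac1{y_k-x_j}\Bigr)_{j,k=1}^N .
\end{equation}

\begin{lemma}\label{kernelLemma}
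$H_0(\bx)\,C^\lambda=H_0(\by)\,C^\lambda$.
\end{lemma}

\begin{proof}
Let $\Box=\sum_j(\partial_{x_j}^2-\partial_{y_j}^2)$. Each term
$\prod_j(y_{\sigma(j)}-x_j)^{-1}$ of the determinant is annihilated by
$\partial_{x_j}^2-\partial_{y_{\sigma(j)}}^2$ for every $j$. Hence
$\Box C=0$. With $u=\log C$, the chain rule gives
\begin{equation}\label{chain}
  C^{-\lambda}\Box C^\lambda=\lambda\Box u+\lambda^2Q(u),\qquad
  Q(u):=\sum_j\bigl((\partial_{x_j}u)^2-(\partial_{y_j}u)^2\bigr).
\end{equation}
The case $\lambda=1$ shows that $Q(u)=-\Box u$. Since $\Box$
annihilates every $\log(y_k-x_j)$, the product form of $C$ gives
$\Box u=-2V(\bx)+2V(\by)$. Thus
$\Box C^\lambda=2\lambda(\lambda-1)\bigl(V(\bx)-V(\by)\bigr)C^\lambda$,
which is the claim.
\end{proof}

\subsection{Expansion of the kernel}\label{sec32}
Put $t_i(\bm)=m_i+\cdots+m_N$ and $\by^{-\bm}=\prod_jy_j^{-m_j}$.

\begin{lemma}\label{polyLemma}
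Each $f_\bm$ is a symmetric polynomial, homogeneous of degree $|\bm|$,
and $f_\bm=0$ unless $t_i(\bm)\geq0$ for all $i$. The sums in
Theorem~\ref{mainthm} have finitely many non-zero terms.
\end{lemma}

\begin{proof}
By \eqref{fn}, $G=\sum_\bm f_\bm(\bx)\by^{-\bm}$. By the binomial
theorem, $G$ is a power series in the ratios
$x_1/y_1,\ldots,x_N/y_1$ and $y_1/y_2,\ldots,y_{N-1}/y_N$, convergent
when they all have modulus less than $1$. It is symmetric in $\bx$,
and
\begin{equation*}
  \by^{-\bm}=y_1^{-|\bm|}\prod_{i=2}^N(y_{i-1}/y_i)^{t_i(\bm)} .
\end{equation*}
This proves the first sentence.

Next, $t_i(\bE_{jk}^\nu)$ equals $2$, $1+\nu$ or $0$ according as
$i\leq j$, $j<i\leq k$ or $i>k$, and $g_{jj}(\nu;\cdot)=0$ for
$\nu\neq0$. A non-zero term of \eqref{alpha} therefore has
$2s=|\bn|-|\bm|$, all $\nu_r\leq\max_it_i(\bn-\bm)$, and
$t_i(\bm)\leq t_i(\bn)$ for all $i$. Finally, only finitely many $\bm$
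satisfy $0\leq t_i(\bm)\leq t_i(\bn)$ for all $i$.
\end{proof}

\begin{lemma}\label{actionLemma}
The functions $\phi_\bm:=W^\lambda f_\bm$ satisfy, for all
$\bn\in\mathbb{Z}^N$,
\begin{equation}\label{action}
  H_0\phi_\bn=\sum_{j\leq k}\sum_{\nu=0}^\infty
  g_{jk}(\nu;\bn-\bE_{jk}^\nu)\,\phi_{\bn-\bE_{jk}^\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Since $C^\lambda=W(\bx)^\lambda G\prod_ky_k^{-\lambda(N+1-k)}$, we have
\begin{equation*}
  C^\lambda=\sum_\bm\phi_\bm(\bx)\,\by^{-\tilde\bm}.
\end{equation*}
The expansion $(y_j-y_k)^{-2}=\sum_\nu\nu\,y_j^{\nu-1}y_k^{-\nu-1}$
for $j<k$ shows that
\begin{equation*}
  H_0(\by)\,\by^{-\tilde\bm}=\sum_{j\leq k}\sum_{\nu=0}^\infty
  g_{jk}(\nu;\bm)\,\by^{-\tilde\bm-\bE_{jk}^\nu},
\end{equation*}
where the terms with $j=k$ come from the second derivatives. Now
compare the coefficients of $\by^{-\tilde\bn}$ in
Lemma~\ref{kernelLemma}. This is legitimate because we only
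differentiate and multiply convergent power series. For fixed $\bx$,
both sides are $\prod_ky_k^{-\lambda(N+1-k)}$ times such a series in
$1/y_1,y_1/y_2,\ldots,y_{N-1}/y_N$, and they agree on an open set.
\end{proof}

\subsection{The eigenvalue equation}\label{sec33}
Let $u_s=H_0^s\phi_\bn/(4^ss!)$ for $s\geq0$. Applying \eqref{action}
$s$ times shows that $u_s$ is $W^\lambda$ times the $s$-th term of
$P_\bn$ in \eqref{alpha}. All sums here are finite, and $u_s=0$ for
large $s$, by Lemma~\ref{polyLemma}. Hence $W^\lambda P_\bn=\sum_su_s$,
which is \eqref{exp}.

With $D=\sum_jx_j\partial_{x_j}$, conjugation by the Gaussian gives
\begin{equation*}
  \ee^{\sum_jx_j^2/2}\,H\,\ee^{-\sum_jx_j^2/2}=H_0+2D+N .
\end{equation*}
The function $\phi_\bn$ is homogeneous of degree
$|\bn|+\lambda N(N-1)/2=(E_\bn-N)/2$, and $H_0$ lowers degrees by $2$.
Thus $(2D+N)u_s=(E_\bn-4s)u_s$, while $H_0u_s=4(s+1)u_{s+1}$ by
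definition. Therefore
\begin{equation*}
  (H_0+2D+N-E_\bn)\sum_{s\geq0}u_s
  =\sum_{s\geq0}\bigl(4(s+1)u_{s+1}-4su_s\bigr)=0 .
\end{equation*}
This says that $H\psi_0P_\bn=E_\bn\psi_0P_\bn$. Together with
Lemma~\ref{polyLemma}, it proves Theorem~\ref{mainthm}.\qed

\section{The $B_N$ model}\label{sec4}
The same reasoning gives the $B_N$ version of the theorem stated in
\cite[Section~4]{HL1}. The Hamiltonian is now $H_{0,\mu}+\sum_jx_j^2$,
where
\begin{gather*}
  H_{0,\mu}=-\sum_j\partial_{x_j}^2+\mu(\mu-1)U(\bx)
  +2\lambda(\lambda-1)V_B(\bx),\\
  U(\bx)=\sum_j\frac1{x_j^2},\qquad
  V_B(\bx)=\sum_{j<k}\Bigl(\frac1{(x_j-x_k)^2}+\frac1{(x_j+x_k)^2}\Bigr).
\end{gather*}
We take $0<x_1<\cdots<x_N<y_1<\cdots<y_N$, and we write
$\bx^2=(x_1^2,\ldots,x_N^2)$ and $\kappa=\lambda-\mu$.

\subsection{The kernel identity}
Let $A=C(\bx^2,\by^2)\prod_jx_j$ and $B=C(\bx^2,\by^2)\prod_jy_j$. By
\eqref{Cauchy}, these are constant multiples of determinants with
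entries
\begin{equation*}
  \frac1{y_k-x_j}-\frac1{y_k+x_j}\qquad\text{and}\qquad
  \frac1{y_k-x_j}+\frac1{y_k+x_j},
\end{equation*}
respectively. Each entry solves the wave equation in $(x_j,y_k)$, so
$\Box A=\Box B=0$. For $a=\log A$ and $b=\log B$ this means that
$Q(a)=-\Box a$ and $Q(b)=-\Box b$. Since $Q$ is a quadratic form,
\begin{equation*}
  Q(\mu a+\kappa b)=\lambda\mu Q(a)+\lambda\kappa Q(b)-\mu\kappa Q(a-b).
\end{equation*}
For $K=A^\mu B^\kappa$, the chain rule therefore gives
\begin{equation*}
  K^{-1}\Box K=(1-\lambda)\Box\log K-\mu\kappa Q(a-b).
\end{equation*}
Here $Q(a-b)=U(\bx)-U(\by)$ and
\begin{equation*}
  \Box\log K=-\mu U(\bx)+\kappa U(\by)
  -2\lambda\bigl(V_B(\bx)-V_B(\by)\bigr).
\end{equation*}
Substituting these, we obtain $H_{0,\mu}(\bx)K=H_{0,\kappa}(\by)K$.

\subsection{The eigenfunctions}
The kernel has the expansion
\begin{equation*}
  K=\sum_\bm\phi_\bm(\bx)\prod_jy_j^{\kappa-2\tilde m_j},\qquad
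  \phi_\bm:=f_\bm(\bx^2)\,W(\bx^2)^\lambda\prod_jx_j^\mu .
\end{equation*}
Using $V_B(\by)=2\sum_{j<k}\sum_{\nu\geq1}(2\nu-1)y_j^{2\nu-2}y_k^{-2\nu}$
and comparing coefficients as before, we find \eqref{action} for
$H_{0,\mu}$, with \eqref{Ejk} and \eqref{gjk} changed to
$\bE_{jk}^\nu=(1-\nu)\be_j+\nu\be_k$ and
\begin{equation*}
\begin{split}
  g_{jk}(\nu;\bm)&=4\lambda(\lambda-1)(2\nu-1)(1-\delta_{\nu0})
  (1-\delta_{jk})\\
  &\quad-2\tilde m_j(2\tilde m_j-2\kappa+1)\delta_{\nu0}\delta_{jk}.
\end{split}
\end{equation*}
Now $t_i(\bE_{jk}^\nu)$ takes the values $1,\nu,0$ instead of
$2,1+\nu,0$, so the sums are again finite. The degree of $\phi_\bn$ is
$2|\bn|+N\mu+\lambda N(N-1)$, and Section~\ref{sec33} applies without
further change. Hence {\em with these $\bE_{jk}^\nu$ and $g_{jk}$ in
\eqref{alpha}, the function
$\ee^{-\sum_jx_j^2/2}\sum_\bm\alpha_\bn(\bm)\phi_\bm$ solves the $B_N$
eigenvalue equation with eigenvalue
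$4|\bn|+N(1+2\mu+2\lambda(N-1))$.}

\section{Concluding remarks}\label{sec5}

\begin{remark}\label{remzero}
By \eqref{exp}, $P_\bn$ is obtained from $f_\bn$ by a linear map which
does not depend on $\bn$ and only adds terms of lower degree. The
$P_\bn$ thus satisfy exactly the same linear relations as the $f_\bn$.
In particular, $P_\bn=0$ if and only if $f_\bn=0$, which happens for
example when $n_N<0$. Halln\"as \cite[Section~2.3]{Hal} showed that
the $f_\bn$ with $n_1\geq\cdots\geq n_N\geq0$ form a basis of the
symmetric polynomials in $N$ variables. As he also showed, the same is
then true of the corresponding $P_\bn$. This supplement is not part of
Theorem~\ref{mainthm} and was not used above.
\end{remark}

\begin{remark}
Every proof of Theorem~\ref{mainthm} must establish
Lemma~\ref{kernelLemma} in some form. Indeed, the component of degree
$|\bn|-2$ of the eigenvalue equation for $P_\bn$ is \eqref{action}.
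Multiplying \eqref{action} by $\by^{-\tilde\bn}$ and summing over
$\bn$ gives back the lemma.
\end{remark}

\begin{remark}
The assumption $\lambda>0$ played no role, so the proof holds for all
complex $\lambda$. On the other hand, it does not yield the identity
for arbitrary masses proved in \cite{HL1,HL2}, which has further
applications to deformed models. Theorem~\ref{mainthm} needs only the
masses $\pm1$, in equal numbers, and in this case the determinant is
available.
\end{remark}

\appendix

\section{Proof of Cauchy's formula}\label{appA}
Multiply the determinant in \eqref{Cauchy} by $\prod_{j,k}(y_k-x_j)$.
The result is a polynomial of degree at most $N(N-1)$ which is
antisymmetric in $\bx$ and in $\by$. It is therefore a constant
multiple of $W(\bx)W(\by)$. At $\by=\bx$ only the identity permutation
contributes, and it gives
$\prod_{j\neq k}(x_k-x_j)=(-1)^{N(N-1)/2}W(\bx)^2$. This fixes the
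constant.

\end{document}
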